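# Exact restart exponent and provable exponential acceleration of the Davis–Putnam–Loveland–Logemann algorithm on random 3-SAT.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DPLL algorithm with the Generalized Unit Clause heuristic is studied on random 3-SAT instances with $N$ variables and $\alpha N$ clauses, above the ratio $\alpha_L\simeq3.003$ where its first descent stops succeeding. We prove three results. First, the probability that the descent succeeds decays with an exponent that we determine exactly for every $\alpha>\alpha_L$. Second, DPLL takes exponential time with high probability for every $\alpha>\alpha_L$, with an exponent that stays bounded away from zero as $\alpha\downarrow\alpha_L$. Third, a typical instance is solved by $\exp[O((\alpha-\alpha_L)^2)N]$ restarts. Restarts are therefore exponentially faster than backtracking on an interval of ratios, and the quotient of the two exponents diverges at $\alpha_L$.

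**Keywords:** restart, satisfiability, DPLL, large deviations.

## 1. Introduction.

A backtracking search can spend most of its time refuting one early mistake, and stopping it to start afresh is a common remedy. Cocco and Monasson (2002) proposed a quantitative theory of this effect for random 3-SAT and the Generalized Unit Clause (GUC) heuristic. Below $\alpha_L\simeq3.003$, a single descent finds a solution with probability bounded away from zero (Chao and Franco, 1990; Frieze and Suen, 1996). Above $\alpha_L$, they argued that it succeeds with probability $e^{-\zeta N}$, that DPLL needs $e^{\omega N}$ nodes, and that $\zeta<\omega$.

Their argument leaves three points open.

* The exponent $\zeta$ comes from a scaling hypothesis and a truncated expansion. Deroulers and Monasson (2004) later obtained its leading behaviour at $\alpha_L$, also non-rigorously.
* The exponent describes an average over instances, whereas restarts act on one fixed instance. The average could be carried by exponentially rare instances.
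* The exponent $\omega$ is estimated heuristically (Cocco and Monasson, 2001). Rigorous exponential lower bounds below the satisfiability threshold were given by Achlioptas, Beame and Molloy (2004). The best range we know for GUC is $\alpha>3.1$ (Achlioptas and Menchaca-Mendez, 2012). That result covers every backtracking scheme, and rests on bounds for the threshold of $(2+p)$-SAT.

Exponential gains from restarts have been proved on specially constructed formulas (Li et al., 2020). We know of no such proof for random 3-SAT.

In this paper we address all three points. We determine $\zeta$ exactly. We prove the exponential lower bound for standard, chronological backtracking down to $\alpha_L$ itself, without locating the $(2+p)$-SAT threshold. We then bound the number of restarts on a typical instance, and deduce the acceleration on an interval $(\alpha_L,\alpha_1)$.

These results compare two ways of using one heuristic, and do not give the fastest algorithm for these instances. Other heuristics work in polynomial time up to $\alpha=3.52$ (Kaporis, Kirousis and Lalas, 2006; Hajiaghayi and Sorkin, 2003), and worst-case $2^{o(N)}$ algorithms have recently been announced (OpenAI, 2026; Claude, 2026).

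Section 2 sets up resolution trajectories. Section 3 computes $\zeta$, Section 4 treats backtracking, Section 5 treats restarts, and Section 6 concludes. All theorems and lemmas are proved. The few numerical values of $\zeta$ are hand evaluations of explicit formulas and are not used in the proofs. Logarithms are natural, and w.h.p. means with probability tending to one as $N\to\infty$.

## 2. Resolution trajectories: definitions and typical behaviour.

### 2.1. Descents and search trees.

An instance $F$ is a list of $M=\lfloor\alpha N\rfloor$ independent uniform clauses, each on three distinct variables.

A *descent* consists of $N$ steps. Each step selects a shortest clause uniformly, selects one of its literals uniformly, makes that literal true, and simplifies the formula. If no clause remains, an arbitrary variable is set. A step is a *split* if no unit clause is present. The descent succeeds if no empty clause (*contradiction*) appears. Let $S(F)$ be its probability of success on $F$, and let $P_N=\mathbf E\,S(F)$.

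A *node* is a state with no contradiction and no unit clause. At a node, DPLL chooses a literal as above, independently of its other choices. The left child makes the literal true and the right child makes it false, each followed by unit propagation. The left subtree is searched first, and a move to the right is called a *flip*. The complexity $Q$ is the number of nodes visited. A literal is *failed* at a node if making it true and propagating gives a contradiction.

After $T$ steps, write $n=N-T$, $t=T/N$ and $u=1-t$. Let $C_j$ be the number of $j$-clauses, and put $c_j=C_j/N$ and $\lambda=c_2/u$. Dots denote derivatives in $t$.

We use the standard *uniformity* property (Chao and Franco, 1990). Given the history of the clause lengths, the remaining clauses are independent and uniform on the unassigned variables. Hence at each step every unselected $j$-clause is independently satisfied, or shortened, with probability $j/2n$ each. The same holds along a branch that flips at a prescribed set of splits. When following the counts $C_j$, we discard empty clauses and continue.

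### 2.2. Concentration of trajectories.

Put $Z_j=C_1+\dots+C_j$, and let $R_j$ count the steps made so far with $Z_j=0$. Selecting a shortest clause lowers $Z_j$ by one exactly when $Z_j>0$.

**Lemma 1.** *Let $Z(0)=(0,0,M)$, and suppose that for $T\le(1-\delta)N$*
$$Z_j(T+1)-Z_j(T)=\xi_j(T)-\mathbf 1\{Z_j(T)>0\}+e_j(T).$$
*Assume that, given the past, $\xi_j$ has a bounded exponential moment and mean $f_j(t,Z/N)+o(1)$, with $f$ Lipschitz. Then the system*
$$z_j(t)=z_j(0)+\int_0^t(f_j-1)\,ds+r_j(t),\qquad z_j\ge0,$$
*where $r_j$ starts at $0$, is nondecreasing, and grows only when $z_j=0$, has a unique solution. For each $\eta>0$ there are $\kappa,c>0$ such that, if $\sum_T|e_j(T)|\le\kappa N$, then $(Z,R)/N$ stays within $\eta$ of $(z,r)$ with probability at least $1-e^{-cN}$.*

*Proof.* The process $U_j=Z_j-R_j$ has increments $\xi_j-1+e_j$. Looking at the last time at which $Z_j$ vanished shows that $R_j(T)$ is within $1$ of $\max_{T'\le T}(-U_j(T'))^+$. The same formula gives $r_j$ exactly (Skorokhod's reflection map), and it is 1-Lipschitz in the supremum norm. Existence and uniqueness follow by Picard iteration. The martingale part of $U_j$ exceeds a given multiple of $N$ with exponentially small probability, and Gronwall's inequality concludes. ∎

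The constants are uniform for bounded $\alpha$. The proof also allows an extra drift $-g(t)\mathbf 1\{Z_1=0\}$ in $Z_2$ and $Z_3$, with $g$ of bounded variation, because $\int g\,dR_1$ is Lipschitz in $R_1$.

Let $s_j$ be the rate at which $j$-clauses are selected, so that $\dot r_j=1-s_1-\dots-s_j$. To identify the limit it suffices to exhibit a solution with $c_j\ge0$ in which the shortest clauses have priority.

For the ordinary descent, put $b=3\alpha/2$. As long as $0<\lambda<1$,
$$c_1=0,\qquad c_3=\alpha u^3,\qquad \lambda=\tfrac b2(1-u^2)+\ln u. \tag{1}$$
The last expression is concave in $t$. Its maximum is $\lambda_{\max}(\alpha)=(b-1-\ln b)/2$, reached at $u_*=1-t_*=b^{-1/2}$. The ratio $\alpha_L$ is defined by $\lambda_{\max}=1$. For $\alpha>\alpha_L$, let $t_D$ be the first time at which $\lambda=1$; then $t_D<0.53$.

Two consequences will be needed.

**(A)** *A contradiction occurs before a small time $t_0$ with probability $O(t_0)+o(1)$.* While $C_2\le n/2$, the count $C_1$ has negative drift away from zero, so its mean is bounded. A step produces a contradiction with probability at most $C_1/2n$.

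**(B)** *For each $\delta>0$ there is $\kappa>0$ such that w.h.p. no contradiction-free branch with at most $\kappa N$ flips reaches time $t_D+\delta$.* If $c_1$ vanished on $[t_D,t_D+\delta]$, then (1) would continue and give $s_1=\lambda>1$. So $c_1>0$ on a subinterval, where each step produces a contradiction with probability bounded below. A flip changes each $Z_j$ by at most one relative to an ordinary split. By Lemma 1, a prescribed branch therefore survives with probability at most $e^{-cN}$, with $c$ independent of small $\kappa$. There are only $e^{O(\kappa\ln(1/\kappa))N}$ sets of flips.

## 3. Large deviations of the first descent: exact solution.

Call $A:[0,1]\to[0,\infty)$ *admissible* if it is Lipschitz, vanishes near $0$, and satisfies
$$A'\le\tfrac12,\qquad uA(u)\ge B(u):=\int_0^uA.$$
Define
$$I_\alpha(A)=\int_0^1\ln\Big(1-\frac{A(u)}u\Big)du-\alpha\ln\Big(1-\frac32\int_0^1(1-u)A(u)\,du\Big).$$

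**Theorem 1.** *For every $\alpha>\alpha_L$,*
$$\zeta(\alpha):=-\lim_{N\to\infty}\frac1N\ln P_N=\max_{A\ \rm admissible}I_\alpha(A).$$
*The maximum is attained by the explicit profile of Section 3.2. As $\alpha\downarrow\alpha_L$,*
$$\zeta(\alpha)\sim\frac{3\sqrt3}{20}\,u_*(1-u_*^2)^{5/2}(\alpha-\alpha_L)^{5/2}. \tag{2}$$

### 3.1. An identity for the probability of success.

For admissible $A$, set
$$W_1=u-A,\qquad W_2=u^2-B,\qquad W_3=u^3-\tfrac32\int_0^uB,\qquad w_j=W_j/u^j.$$
Since $B/u$ is nondecreasing, $\frac12\le w_1\le w_2\le w_3\le1$. All three weights equal $1$ near $u=0$. Moreover
$$W_1'\ge\tfrac12,\qquad W_2'=u+W_1,\qquad W_3'=\tfrac32(u^2+W_2). \tag{3}$$

When $n$ variables remain, give a $j$-clause the weight $v_j(n)=w_j(n/N)$. Give a satisfied clause weight $1$ and an empty clause weight $v_0=0$. The mean weight of an unselected $j$-clause after the step is
$$m_j(n)=\Big(1-\frac jn\Big)v_j(n-1)+\frac j{2n}\big(1+v_{j-1}(n-1)\big).$$
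By (3), $m_j(n)=v_j(n)+O(N^{-2})$ for $j=2,3$. Also $0\le v_1(n)-m_1(n)=O(1/n)$, and this difference vanishes on intervals where $A'=1/2$.

Define a law $\tilde{\mathbf P}$ on histories of clause lengths by multiplying the probability of each outcome of each unselected clause by its new weight divided by $m_j(n)$. This law is supported exactly on the successful histories.

Let $\Phi(n)=\prod_jv_j(n)^{C_j}$, and let $J$ be the length of the selected clause, with $v_J=1$ if no clause remains. The likelihood ratio of the original law to $\tilde{\mathbf P}$ for one step is
$$\frac{\Phi(n)}{\Phi(n-1)}\;\frac1{v_J(n)}\prod_{\rm unselected}\frac{m_j(n)}{v_j(n)}.$$
The first factor telescopes to $W_3(1)^M$. Therefore
$$P_N=e^{-NI_\alpha(A)+O(1)}\;\tilde{\mathbf E}\,e^{-Y}, \tag{4}$$
where
$$Y=\sum_{n=1}^N\Big[\ln\frac{v_J(n)}{v_1(n)}+(C_1-1)^+\ln\frac{v_1(n)}{m_1(n)}\Big]\ge0.$$

This gives $P_N\le e^{-NI_\alpha(A)+O(1)}$ for every admissible $A$. It remains to find a profile for which $Y=o(N)$ in $\tilde{\mathbf P}$-probability.

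### 3.2. The optimal profile.

We construct a one-parameter family of profiles, together with the ratio $\alpha$ that each one solves. Choose $(\mu,x_b,x_c)$ in one of two ways:

1. Take $4<\mu\le9/2$ and $x_b=x_c=\frac12\big(1-\sqrt{1-4/\mu}\big)$.
2. Take $\rho>1$, put $h=\rho\ln\rho/(\rho-1)$, and set
$$x_b=\frac{h-1}{(2\rho-1)h-\rho},\qquad x_c=(2\rho-1)x_b,\qquad\mu=\frac1{\rho x_b(1-x_c)}.$$

The two cases join at $\mu=9/2$, $\rho\downarrow1$. In both, $x_b\le1/2$. Define the continuous function
$$V(x)=\begin{cases}x,&0\le x\le x_b,\\ (x+x_b)/2,&x_b\le x\le x_c,\\ 1/[\mu(1-x)],&x_c\le x<1,\end{cases}\qquad a(x)=x-V(x).$$
In case 2 the parameters are chosen so that
$$\int_{x_b}^{x_c}\Big(\mu(1-x)-\frac1{V(x)}\Big)dx=0, \tag{5}$$
since both terms integrate to $2\ln\rho$.

On $(x_c,1)$ we have $V'=\mu V^2$, which is increasing. Its value at $x_c$ is $x_b/(1-x_b)$ in case 1 and $\rho(h-1)/(\rho-1)$ in case 2. Both are at least $1/2$; for the second, use $\rho\ln\rho-\rho+1\ge(\rho-1)^2/2\rho$. Thus $a'\le1/2$. On $[x_b,1)$ the function $a$ is concave, rises from $0$, and then tends to $-\infty$.

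The function $xa(x)-\int_0^xa$ has derivative $xa'(x)$ and tends to $-\infty$ at $1$. It therefore has a unique zero $x_a>x_b$, and $a'(x_a)<0$. It follows that
$$x_a>x_c,\qquad\mu V(x_a)^2>1,\qquad x_a>\tfrac12.$$
Put $a_0=a(x_a)>0$. For all $x\ge x_a$, *redefine* $a(x)=a_0$ and $V(x)=x-a_0$. Let $X>x_a$ be the root of
$$\frac\mu2(X^2-x_a^2)-\ln\frac{X-a_0}{x_a-a_0}=\mu x_a(1-x_a). \tag{6}$$
The root is unique, since $\mu xV(x)>1$ for $x\ge x_a$. Finally set
$$A(u)=\frac{a(Xu)}X,\qquad\beta=\tfrac23\mu X^2,\qquad\alpha=\beta\,W_3(1). \tag{7}$$

The profile $A$ is admissible by construction, and $\alpha$ varies continuously along the family. As $\mu\downarrow4$, we have $a\to0$ and $x_a\to1/2$, and (6) becomes $\lambda_{\max}(\alpha)=1$. As $\rho\to\infty$, we have $\mu\to\infty$, hence $\alpha\to\infty$ because $X>1/2$ and $W_3(1)\ge7/8$. Every $\alpha>\alpha_L$ is therefore obtained.

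### 3.3. The trajectory of successful descents.

Lemma 1 applies under $\tilde{\mathbf P}$. Write $c_j=p_jW_j$. The flow of $j$-clauses to satisfied clauses is $\frac j2p_ju^{j-1}$, and the flow to $(j-1)$-clauses is $\frac j2p_jW_{j-1}$, with $W_0=0$. Using (3),
$$\dot p_3=-\frac{s_3}{W_3},\qquad\dot p_2=\frac32p_3-\frac{s_2}{W_2},\qquad\dot p_1=p_2-\frac{s_1}{W_1}+\frac{p_1(W_1'-\frac12)}{W_1}.$$
By (7), $p_3(0)=\beta$. Put $x=Xu$ and $p_2=X\pi(x)$. The solution passes through four stages as $x$ decreases, with $p_3=\beta$ in the first three.

*Stage 1, $X\ge x\ge x_a$.* Here $w_1=w_2$. The equations are solved by
$$p_1=0,\qquad x\pi=\frac\mu2(X^2-x^2)-\ln\frac{X-a_0}{x-a_0},\qquad s_1=V\pi,\qquad s_2=1-s_1.$$
We have $\pi\ge0$ because $\mu xV>1$. By (6), $s_1(x_a)=1$. Wherever $s_1=1$, we have $ds_1/dx=1/V-\mu V<0$. Hence $s_1\le1$ throughout the stage.

*Stage 2, $x_a\ge x\ge x_c$.* Here $\pi=\mu(1-x)=1/V$, $s_1=1$ and $p_1=0$.

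*Stage 3, $x_c\ge x\ge x_b$ (case 2 only).* Here $A'=1/2$, $\pi=\mu(1-x)$, $s_1=1$ and $p_1=\int_x^{x_c}(\pi-1/V)$. The concave quadratic $\pi V-1$ vanishes at $x_c$, and by (5) it changes sign inside the interval. So $p_1$ is positive inside the interval and vanishes at both ends, and $\pi V<1$ at $x_b$.

*Stage 4, $x\le x_b$.* All weights equal $1$. Initially $\lambda=\mu x_b(1-x_b)\le1$, and the inflow of 2-clauses is $3c_3/2u=\mu x_b^2\le1$. This inflow only decreases. So $\dot\lambda=(3c_3/2u-1)/u\le0$ until $c_2$ vanishes, after which $c_2$ stays zero. Thus $c_1=0$ throughout.

Now consider $Y$. Its first term can be nonzero only on steps with $Z_2=0$ in stage 1, or with $Z_1=0$ in stages 2 and 3. By Lemma 1 there are $o(N)$ such steps. Its second term vanishes in stage 3. Elsewhere $C_1=o(N)$, so this term contributes $o(N)$ over $n\ge\delta N$.

For the last $\delta N$ steps, note that under $\tilde{\mathbf P}$ each clause is satisfied with probability at least $1/2n$ per step. Hence $\tilde{\mathbf E}\,C_1=O(\sqrt{nN})$, and these steps contribute $O(\sqrt\delta\,N)$ in mean. Letting $\delta\to0$ gives $Y=o(N)$, and (4) proves the variational formula.

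Deviations from this trajectory are exponentially unlikely under $\tilde{\mathbf P}$, while $\tilde{\mathbf E}\,e^{-Y}=e^{-o(N)}$. The four stages therefore also describe the descent *conditioned on success*.

### 3.4. Behaviour near $\alpha_L$ and comparison with earlier estimates.

Let $\mu=4(1+d)$ with $d\downarrow0$. On $[x_b,x_a]$,
$$a(x)=\tfrac d2-2(x-\tfrac12)^2+O(d^{3/2}).$$
This gives $a_0\sim\frac23d^{3/2}$. Since $1/X\to2u_*$,
$$1-W_3(1)\sim u_*(1-u_*^2)\,d^{3/2}.$$

In (6), replacing $a_0$ by $0$ and $x_a$ by $\mu^{-1/2}$ causes an error $O(d^{3/2})$. The equation then reads $\lambda_{\max}(\beta)=\sqrt\mu-1+O(d^{3/2})$. Hence $d\sim\frac34(1-u_*^2)(\alpha-\alpha_L)$.

As a maximum of affine functions, $\zeta$ is convex in $\alpha$, with subgradient $-\ln W_3(1)$. It tends to $0$ at $\alpha_L$. Integrating the subgradient gives (2) and completes the proof of Theorem 1. ∎

The constant in (2) is about $0.0654$. It agrees with the prediction obtained from the GUC scaling constants of Deroulers and Monasson (2004).

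The exact solution also reveals a second transition, at $\mu=9/2$, that is, at $\alpha\simeq3.25$. Below it, successful descents carry only $o(N)$ unit clauses at all times. Above it they carry a positive density of them, but only during stage 3.

For $\rho=1.277$, the formulas give $\mu\simeq5.007$, $x_a\simeq0.6914$, $X\simeq1.0372$, $\alpha\simeq3.501$ and $\zeta\simeq0.0057$. In base 2 this is $0.0083$, whereas the truncated expansion of Cocco and Monasson (2002) gave $0.0098$ at $\alpha=3.5$.

## 4. Backtracking is exponential for all ratios above $\alpha_L$.

**Theorem 2.** *For every $\alpha_{\max}>\alpha_L$ there is $\omega_0>0$ such that, for each $\alpha\in(\alpha_L,\alpha_{\max}]$, w.h.p. $Q\ge e^{\omega_0N}$.*

We show that DPLL enters an unsatisfiable node after few flips, while $\lambda$ is at most slightly above $1$. The tree below such a node still branches at a supercritical rate, as in the heuristic picture of Cocco and Monasson (2001).

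### 4.1. Nodes reached with few flips.

Call a split *$L$-good* if both children are contradiction-free and each is reached in at most $L$ steps. Call a 2-clause *isolated* if its variables occur in no other remaining clause.

**Lemma 2.**

*(a) For each $\gamma>0$ there are $\delta,\kappa,L>0$, independent of $\alpha\in(\alpha_L,\alpha_{\max}]$, with the following property. W.h.p., at every node with at most $\kappa N$ flips and $N^{1/4}\le T\le(t_D+\delta)N$, at least a fraction $1-\gamma$ of the splits are $L$-good.*

*(b) For each $t_0>0$ there are $\delta,\kappa,c>0$ with the following property. W.h.p., every node with at most $\kappa N$ flips and $t_0\le t\le t_D+\delta$ has at least $cN$ 3-clauses and at least $cN$ isolated 2-clauses.*

*Proof.* First take $t\ge t_0$ and fix the set of flips. For small $\delta$ and $\kappa$, Lemma 1 gives $C_3\ge cN$ and $cN\le C_2\le(1+\eta)n$, except with probability $e^{-cN}$.

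Given the counts, the formula is uniform. The propagations in the two children of a random split are locally described by three Galton–Watson trees with Poisson$(C_2/n)$ offspring. These trees are finite with probability tending to $1$ as $\eta\to0$. We can therefore choose $\eta$, $L$ and $\Delta$ so that, with probability at least $1-\gamma/2$, a random split is $L$-good and all variables within distance $L+1$ of it have degree at most $\Delta$.

Changing one clause changes the number of such splits by a bounded amount. The same holds for the number of isolated 2-clauses, whose mean is linear in $N$. By McDiarmid's inequality both conclusions fail with probability $e^{-c'N}$, with $c'$ independent of small $\kappa$. A union bound over sets of flips proves (b), and proves (a) for $t\ge t_0$.

Now take $N^{1/4}\le T\le t_0N$, where we may choose $t_0$ small. There are at most $2^T$ branches of length $T$. By Lemma 1, w.h.p. all of them satisfy $M-C_3\le\eta N$.

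While this holds, with $\eta$ small, a step creates a binomial number of 2-clauses with mean at least $4.4$. It removes from $Z_2$ at most one clause plus an independent binomial number with mean at most $0.01$. The increment of $Z_2$ therefore satisfies $\mathbf E\,e^{-\text{increment}}\le e^{-1.7}$. So a given branch has $Z_2(T)\le T/2$ with probability at most $e^{-1.2T}$.

At a node, expose the 3-clauses, and then the 2-clauses one at a time. Call a 2-clause *tangled* if it shares a variable with an earlier 2-clause, or both variables with a 3-clause. Each is tangled with conditional probability at most $5\eta$. For small $\eta$, the probability that at least $\gamma C_2/3$ are tangled is at most
$$2^{C_2}(5\eta)^{\gamma C_2/3}\le e^{-3C_2}.$$
Each tangled clause spoils at most itself and the first 2-clause containing each of its variables. The splits of all other 2-clauses are 2-good. Finally, $\sum_{T\ge N^{1/4}}2^Te^{-1.2T}\to0$. ∎

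### 4.2. Failed literals are rare at satisfiable nodes.

The *repaired descent* moves to the left child unless the chosen literal is failed. In that case it flips, and it stops if the right child is also contradictory. It is the initial part of the run of DPLL, and it cannot get stuck at a satisfiable node.

Fix $c>0$. Call a node *sound* if it is satisfiable and has at least $cN$ 3-clauses and at least $cN$ isolated 2-clauses. Let $\varphi(v)$ be the number of failed literals at a node $v$.

**Lemma 3.** *Summing over the sound nodes of the repaired descent,*
$$\mathbf E\sum_v\varphi(v)\big(\varphi(v)-1\big)=O(N^2).$$
*Consequently, w.h.p. only $o(N)$ flips are made at sound nodes.*

*Proof.* We count the ways of adding one clause. Consider an instance $F$ and a repaired descent up to a sound node $v$. Suppose the split at $v$ selects a literal $\ell$ of an isolated clause $\ell\vee\ell'$. Given $v$, this has probability at least $c/\alpha$.

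Choose two failed literals $\ell_1,\ell_2$ at $v$. They involve distinct variables, because $v$ is satisfiable, and neither involves a variable of the isolated clause. Insert the clause
$$K=\bar\ell\vee\ell_1\vee\ell_2$$
at any of the $M+1$ positions of $F$, obtaining $F'$.

The same sequence of splits is a repaired descent of $F'$. Indeed, literals that failed in $F$ still fail in $F'$, and the propagations that were retained before $v$ assign no variable of $K$.

The probability of this sequence changes only at splits made when no 2-clause is present. Each of these contributes a factor $C_3/(C_3+1)$. The values of $C_3$ at such splits are distinct and at least $cN$, so the product of these factors is at least $cN/(M+1)$.

In $F'$ the node $v$ is still satisfiable: make $\ell$ false and $\ell'$ true. Its left child contains $\ell_1\vee\ell_2$ and is unsatisfiable. So this child is the *first* unsatisfiable node of the run, and $K$ is the *only* clause shortened on entering it.

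Thus $F'$ and its run determine $K$, the position of $K$, the instance $F$ and the original run. The outcomes we have constructed are therefore disjoint events for random instances with $M+1$ clauses. Adding their probabilities,
$$\frac c\alpha\cdot\frac{cN}{M+1}\cdot\frac{M+1}{8\binom N3}\;\mathbf E\sum_v\binom{\varphi(v)}2\le1.$$
This is the first claim.

There are at most $N$ nodes in the sum, so Cauchy–Schwarz gives $\mathbf E\sum_v\varphi(v)=O(N^{3/2})$. W.h.p. every variable of $F$ has degree at most $\ln N$. On that event, a flip at a sound node $v$ has probability at most $\varphi(v)\ln N/(2cN)$. The mean number of such flips is then $O(\sqrt N\ln N)$. ∎

### 4.3. Size of the search tree.

We first show that, for all $\delta,\kappa>0$, w.h.p. the repaired descent contains an unsatisfiable node $v$ with at most $\kappa N$ flips and $N^{1/4}\le T\le(t_D+\delta)N$.

Fix a small $t_0$. By (A), with probability $1-O(t_0)-o(1)$ there is no contradiction before $t_0$. By Lemma 1 there are then nodes between steps $N^{1/4}$ and $t_0N$. Follow the repaired descent from the first of them, and decrease $\delta$ and $\kappa$ so that Lemma 2(b) and (B) apply.

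As long as the number of flips is at most $\kappa N$, the descent stays before time $t_D+\delta$, and its satisfiable nodes after $t_0$ are sound. By Lemma 3 these nodes produce only $o(N)$ flips, so the budget $\kappa N$ is never exhausted. The descent cannot end at such a node, so it meets an unsatisfiable one. Letting $t_0\to0$ proves the claim.

DPLL visits the entire subtree below the first such node $v$. The random choices in this subtree are independent of $F$ and of the choices above $v$.

Let $\delta_0,\kappa_0,L_0$ be given by Lemma 2(a) with $\gamma=1/4$, and put
$$G=\big\lfloor\tfrac12\min(\kappa_0,\delta_0/L_0)\,N\big\rfloor.$$
Fix an integer $D$, and apply Lemma 2(a) again with $\gamma=4^{-D}$. Take $\delta$ and $\kappa$ in the claim smaller than a quarter of the constants from both applications.

With probability at least $1-2^{-D}-o(1)$, the first $D$ generations below $v$ are complete. They yield $2^D$ nodes, each within $O(1)$ steps of $v$. From each of these, $G$ further generations of $L_0$-good splits remain in the range of Lemma 2(a).

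Their subtrees therefore dominate independent Galton–Watson trees in which an individual has two children with probability $3/4$, and none otherwise. To make this coupling exact, attach a fictitious Galton–Watson tree at any node where the conclusion of Lemma 2(a) fails; w.h.p. there is no such node.

This branching process has mean $3/2$ and survival probability $2/3$. For large $G$, its generation $G$ has at least $(5/4)^G$ members with probability at least $1/2$. Hence
$$\mathbf P\big(Q<(5/4)^G\big)\le2^{-D}+2^{-2^D}+o(1).$$
Since $D$ is arbitrary and $G$ does not depend on it, Theorem 2 follows. ∎

## 5. Restarts on a typical instance.

The restart procedure repeats independent descents on the same instance until one succeeds. The expected number of descents is $1/S(F)$.

**Theorem 3.** *For $\alpha_L<\alpha\le3.07$, w.h.p.*
$$e^{\zeta(\alpha)N-o(N)}\le\frac1{S(F)}\le e^{200(\alpha-\alpha_L)^2N}.$$

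The lower bound follows from Theorem 1 and Markov's inequality. For the upper bound we keep $F$ typical and bias only the random choices of GUC. The bias is a device of the proof; the algorithm itself is unchanged.

### 5.1. Steering the splits.

Put $\epsilon=\alpha-\alpha_L$ and $\theta=7\epsilon<1/2$, and fix a small $t_0>0$. For a literal $\ell$, let $\sigma(\ell)\in\{-1,0,1\}$ be the sign of the number of 3-clauses containing $\ell$ minus the number containing $\bar\ell$.

During $[t_0,t_*]$, multiply the probability of selecting $\ell$ from a 2-clause $\ell\vee\ell'$ by
$$1+\theta\sigma(\ell)-\theta\sigma(\ell'). \tag{8}$$
The two factors of a clause average to $1$. Majority rules of this kind go back to Chao and Franco (1986), and Achlioptas (2000) inspects both literals of a 2-clause and assigns both.

Here $\ell'$ is inspected but not assigned, which seems to destroy uniformity. To restore it, after each steered split exchange the variable of $\ell'$ with its negation, with probability $1/2$. This is only a renaming and does not affect success. The selected clause has disappeared, and the exchange reverses $\sigma(\ell')$ while preserving $\sigma(\ell)$. After averaging, the weight (8) becomes $1+\theta\sigma(\ell)$. This depends only on how many 3-clauses the step satisfies and shortens, so uniformity is preserved.

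By symmetry, $c_3=\alpha u^3$ still holds. At a steered split, the mean number of new 2-clauses is reduced by
$$g(t)=\frac\theta2\,\mathbf E|\Pi-\Pi'|,$$
where $\Pi,\Pi'$ are independent Poisson variables of mean $bu^2\ge1$. The quantity $\mathbf E|\Pi-\Pi'|$ increases with the mean, and at mean $1$ it equals $2-2\sum_{k\ge1}\mathbf P(\Pi\ge k)^2>1$. It is also at most $\sqrt{2b}\,u$. Hence
$$\theta/2\le g\le0.76\,u\qquad\text{on }[t_0,t_*].$$
Set $g=0$ elsewhere. Splits occur at rate $1-\lambda$, so Lemma 1 gives
$$\dot\lambda=bu-\frac1u-\frac{g(1-\lambda)}u.$$

With $\Gamma(t)=\exp(-\int_0^tg/u)$, this integrates to
$$(1-\lambda)\,\Gamma=1-\int_0^t\Big(bu-\frac1u\Big)\Gamma\,ds.$$
For $t\le t_*$ the integrand is nonnegative, and $\Gamma\le1-\frac\theta2(1-u)+O(t_0)$. In our range of $\alpha$,
$$\lambda_{\max}\le1+0.6\,\epsilon,\qquad\int_{u_*}^1\Big(bu-\frac1u\Big)(1-u)\,du\ge0.18.$$
The first bound follows from $\lambda_{\max}'=\frac34(1-1/b)$. The integral increases with $b$ and exceeds $0.183$ at $b=4.5$. Therefore
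$$(1-\lambda)\,\Gamma\ge0.63\,\epsilon-0.6\,\epsilon-O(t_0)>0$$
for small $t_0$. After $t_*$, $\lambda$ decreases. So $\lambda$ stays bounded away from $1$.

Comparison with (1) also gives $\lambda\ge t/t_*-0.76\,t$ for $t\le t_*$. Thus $\lambda$ stays positive there, and $\lambda(t_*)>0.58$. Later, with $y=u/u_*$,
$$\lambda=\lambda(t_*)+\tfrac12(1-y^2)+\ln y,\qquad 6c_3/u=4y^2.$$
So $\lambda$ first vanishes at some $y<1/2$. Choose $t_1$ slightly before that time, so that $2\lambda+6c_3/u<1$ at $t_1$.

Near time $t_1$ the remaining formula is a subcritical random hypergraph. W.h.p. its components are trees or unicyclic, and the unicyclic ones contain $o(N)$ variables in total.

GUC never fails on a tree, since each resulting component contains at most one unit clause. A unicyclic component is satisfiable, since each of its clauses can be given a variable of its own. Each split in it follows a fixed solution with probability at least $1/3$. Hence w.h.p. the remaining formula is solved with probability $e^{-o(N)}$.

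### 5.2. Avoiding contradictions.

Even with $\lambda<1$, the steered descent fails with constant probability. A statement about almost all instances requires removing these failures.

**Lemma 4.** *Consider a uniform formula on $n\ge cN$ variables with no unit clause, $cN\le C_2\le(1-c)n$ and $C_3\le M$. Let $q$ be the fraction of splits whose literal is failed. Then $\mathbf E\,e^{c'Nq}\le2$ for some $c'>0$.*

*Proof.* The moment $\mathbf E\,q^k$ is the probability that $k$ independent splits all select failed literals. We explore these splits one after another, marking clauses as we go.

If the clause of the current split is already marked, declare a *collision*. Otherwise mark it, and put the selected literal, still unrevealed, in a queue. Repeatedly take a literal $\ell$ from the queue and reveal it. Find and mark the other clauses containing its variable. If one of them was already marked, declare a collision and end this exploration. Otherwise queue the second literal of each 2-clause containing $\bar\ell$.

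An exploration without collision reproduces unit propagation and meets no contradiction. So every failed split causes a collision.

Let $H_j$ be the number of marked clauses after $j$ explorations. If this number ever exceeds $\eta N$, for a small fixed $\eta$, stop marking and declare collisions from then on. Until that happens, a step made with $H$ marked clauses:

* queues a binomial number of literals, with mean at most $1-c/2$;
* marks a binomial number of new clauses, with bounded mean;
* independently causes a collision with probability $O(H/N)$.

The $j$-th exploration is thus dominated by a subcritical branching process whose total number of marks $\bar H$ has an exponential moment. Given this process, a collision has probability $O\big((\bar H+1)(H_{j-1}+\bar H)/N\big)$. For some constants $\nu,C,C'>0$,
$$\mathbf E\big[e^{\nu(H_j-H_{j-1})};\ \text{collision}\mid\text{past}\big]\le\frac{C(H_{j-1}+1)}N\le\frac{C'k}N\,e^{\nu H_{j-1}/k}.$$
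Consequently the quantity
$$\mathbf E\big[e^{\nu(k-j)H_j/k};\ \text{the first $j$ explorations collide}\big]$$
is multiplied by at most $C'k/N$ when $j$ increases by one. At $j=k$ this gives $\mathbf E(Nq)^k\le(C'k)^k$. Summing the exponential series proves the lemma. ∎

Let $\mathbf P$ be the joint law of $F$ and the steered descent, stopped at its first contradiction. Let $\mathbf P'$ be the same, except that each split made during $[t_0,t_1)$ is conditioned on its literal not being failed. The instance $F$ has the same law under both.

Stop both processes at the first node with $t\ge t_1$. Stop them *early* at a node with $t\ge t_0$ if the counts have left a small fixed neighbourhood of the trajectory of Section 5.1, or if the probability of selecting a failed literal exceeds $1/2$.

Let $q_r$ be the steered probability of selecting a failed literal at the $r$-th node. Put $q_r=0$ if that node precedes $t_0$ or no split is made there. Then
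$$\frac{d\mathbf P'}{d\mathbf P}\le\prod_r(1-q_r)^{-1}\le\exp\Big(2\sum_rq_r\Big). \tag{9}$$

**Lemma 5.** *Under $\mathbf P'$, the sum $\sum_rq_r$ is bounded in probability. Hence every event of $\mathbf P$-probability $o(1)$ has $\mathbf P'$-probability $o(1)$.*

*Proof.* We localize in time, as is customary with Novikov's criterion. The weight (8) is at most $2$. Uniformity and Lemma 4 therefore give $\mathbf E\,e^{cNq_r}\le3$ under $\mathbf P$, for some $c>0$.

Divide the indices $r\le N$ into a bounded number of consecutive blocks of length at most $cN/3$. Let $\Lambda_i$ be the sum of the $q_r$ in block $i$. Jensen's inequality gives $\mathbf E\,e^{3\Lambda_i}\le3$.

Apply (9) only up to the node at which the partial sum in block $i$ first exceeds $K$. This yields
$$\mathbf P'(\Lambda_1+\dots+\Lambda_{i-1}\le H,\ \Lambda_i>K)\le e^{2H+2K}\cdot3e^{-3K}.$$
By induction on $i$, each $\Lambda_i$ is bounded in $\mathbf P'$-probability. The second claim follows from (9). ∎

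### 5.3. Cost of the restart procedure.

Under $\mathbf P$, each of the following events has probability $o(1)$:

* The process stops early. This follows from Lemmas 1 and 4.
* It reaches a final node whose formula is not solved with probability $e^{-o(N)}$. By Lemma 1 that node occurs at time $t_1+o(1)$, so Section 5.1 applies.
* The product of the weights (8) exceeds $e^{4\theta^2N+o(N)}$. Given $F$ and the past, the logarithm of each weight is bounded, and its mean is at most $\theta^2(\sigma(\ell)-\sigma(\ell'))^2\le4\theta^2$. Azuma's inequality applies.

By Lemma 5 these events also have probability $o(1)$ under $\mathbf P'$, and w.h.p. $\sum_rq_r\le\sqrt N$. Under $\mathbf P'$ a contradiction can arise only from a split made before $t_0$. By (A), this has probability $O(t_0)+o(1)$.

By Markov's inequality, for all but a fraction $O(t_0)+o(1)$ of the instances, the histories avoiding all these exceptions have $\mathbf P'(\cdot\mid F)$-probability at least $1/2$. Under ordinary GUC, each such history is less likely by a factor of at most $e^{4\theta^2N+o(N)}$. It is then completed to a solution with probability $e^{-o(N)}$. For these instances,
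$$S(F)\ge e^{-196\,\epsilon^2N-o(N)}.$$
Letting $t_0\to0$ proves Theorem 3. ∎

**Corollary.** *Let $\omega_0$ be given by Theorem 2 with $\alpha_{\max}=3.07$, and put*
$$\alpha_1=\min\Big(3.07,\ \alpha_L+\sqrt{\omega_0/200}\Big).$$
*For every $\alpha\in(\alpha_L,\alpha_1)$, w.h.p. the restart procedure finds a solution in time $e^{200(\alpha-\alpha_L)^2N+o(N)}$, which is exponentially smaller than the time $Q\ge e^{\omega_0N}$ taken by DPLL.*

A successful descent makes at most $N$ splits. The same upper bound therefore holds for the procedure of Cocco and Monasson (2002), which restarts DPLL after $N$ splits.

## 6. Conclusions.

We have determined the exponent of the probability that a GUC descent succeeds at every ratio above $\alpha_L$, together with the trajectory of the successful descents. We have also proved that restarts accelerate DPLL exponentially on typical instances.

The two strategies behave very differently at $\alpha_L$. The restart exponent grows continuously from zero, between constant multiples of $(\alpha-\alpha_L)^{5/2}$ and $(\alpha-\alpha_L)^2$. The backtracking exponent is at least a fixed positive constant as soon as $\alpha>\alpha_L$.

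Some questions remain open. We have not evaluated $\omega_0$, so the interval $(\alpha_L,\alpha_1)$ is not explicit, and the acceleration observed experimentally at $\alpha=3.5$ is still unproved. Theorem 2 concerns chronological backtracking only. Finally, the exact exponent of $S(F)$ for a typical instance is unknown. It cannot equal $\zeta$ at all ratios, since $\zeta$ stays finite where typical instances are unsatisfiable. It would be interesting to know whether the two agree to leading order at $\alpha_L$.
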